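\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}{Condition}
\newtheorem*{condp}{Condition $\mathbf{9'}$}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dix}{\tilde\tau_\omega}

\begin{document}

\title{Graph and $k$-Graph Manifolds as Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pask, Rennie and Sims stated that the gauge spectral triples of certain graphs and $k$-graphs satisfy nine conditions for noncommutative manifolds. We give one short proof for graphs and $k$-graphs together, by writing the algebra as a crossed product by $\Z^k$. Their irreducibility statement, and their finiteness statement for $k\geq2$, are false as printed. In both cases we determine exactly what is true.
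\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main result of \cite{PRS2}. There Pask, Rennie and Sims adapt the conditions for noncommutative manifolds of \cite{C,RV} to nonunital semifinite spectral triples. Their Theorems 3.4 and 4.4 assert that all nine conditions hold for the gauge spectral triple of a connected graph or $k$-graph with a faithful graph trace, finitely generated $K$-theory, and a single entry (for $k$-graphs, single exit) at each vertex. All our references are to the arXiv version of January 2007. The graph case is surveyed in \cite{CPR}, and we know of no other proof.

Our argument rests on one observation. Under the single exit condition, the sum of all the generators of a given degree is a unitary. The algebra is therefore a crossed product $C_0(Y)\rtimes\Z^k$, and the von Neumann algebra of the triple is an algebra of matrices over $L^\infty(Y)$. The Dixmier trace is then computed by counting lattice points, and finiteness becomes the inclusion $\ell^2\subset c_0$. We do not need the summability theorems of \cite{PR,PRS1}, the computation of $K$-theory in terms of ends, the smoothness estimates of \cite{PRS2}, or a separate argument for $k$-graphs. From these three papers we assume only definitions.

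The result is Theorem~\ref{graph} for graphs and Theorem~\ref{kgraph} for $k$-graphs, with the hypotheses of \cite{PRS2}. The conclusions differ from the printed ones in three respects.

\emph{Irreducibility.} The printed condition, which concerns all operators in the von Neumann algebra, fails whenever there is more than one vertex. The argument in \cite{PRS2} concerns only elements of the graph algebra. We prove the statement about such elements, and we also compute the commutant in the von Neumann algebra exactly.

\emph{Finiteness.} For graphs it holds as printed. For $k\geq2$ it does not follow from finite generation of $K$-theory (Example~\ref{sturm}). It holds precisely when the infinite path space is also discrete.

\emph{Closedness.} For nonunital algebras the operator in this condition need not have a Dixmier trace at all. We prove the condition for all smooth elements after a cut-off. The cut-off is superfluous for unital algebras, and for the generators, which are the elements treated in \cite{PRS2}.

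Several ideas are borrowed. The commutativity of the fixed point algebra, the orientation cycle, the use of gauge invariance for closedness and the form of the real structure are in \cite{PRS2}. The value of the Dixmier trace goes back to \cite{PR,PRS1}. Recognising a crossed product from unitaries in the spectral subspaces is Landstad's idea \cite{L}, and Lemma~\ref{model} is a concrete form of Takesaki--Takai duality. The map from the bar complex to the Hochschild complex is classical for group algebras \cite{B}. Reality and orientation for different spectral triples on crossed products are studied in \cite{RD}.

\section{Background on $k$-Graph $C^*$-Algebras and Spectral Triples}

\subsection{The $C^*$-Algebras of Single Exit $k$-Graphs}

We use the conventions of \cite{KP,PRS1}. Throughout, $\Lambda$ is a connected $k$-graph such that
\[
0<|v\Lambda^n|<\infty\quad\text{and}\quad|\Lambda^nv|=1
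\qquad(v\in\Lambda^0,\ n\in\N^k).
\]
The equality is the \emph{single exit condition}. Local finiteness, local convexity and the absence of sinks follow. A locally finite directed graph with no sinks and exactly one edge entering each vertex is the case $k=1$, with its edges reversed.

Let $\theta^nv$ be the range of the unique path in $\Lambda^nv$, so that $\theta^m\theta^n=\theta^{m+n}$. We fix a \emph{faithful graph trace}, that is, a function $g:\Lambda^0\to(0,\infty)$ with
\begin{equation}\label{gt}
g(v)=\sum_{\theta^nw=v}g(w)\qquad(v\in\Lambda^0,\ n\in\N^k).
\end{equation}

The algebra $A=C^*(\Lambda)$ is generated by partial isometries $S_\lambda$. The $p_v=S_v$ are nonzero orthogonal projections, $S_\lambda S_\mu=S_{\lambda\mu}$ for composable paths, $S_\lambda^*S_\lambda=p_{s(\lambda)}$, and the Cuntz--Krieger relation $p_v=\sum_{\lambda\in v\Lambda^n}S_\lambda S_\lambda^*$ holds. The $S_\lambda S_\mu^*$ span a dense $*$-subalgebra $A_c$. A \emph{cut-off} is a finite sum $\phi$ of distinct vertex projections. The cut-offs are local units for $A_c$.

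The gauge action of $\T^k$ gives $S_\lambda$ the degree $d(\lambda)$, and $a_n$ denotes the component of $a\in A$ of degree $n\in\Z^k$. The map $\Phi(a)=a_0$ is a faithful expectation onto the fixed point algebra $F$. We put $F_c=F\cap A_c$.

\begin{lemma}\label{cross}
The sums $U^n=\sum_{\lambda\in\Lambda^n}S_\lambda$ extend to a unitary representation of $\Z^k$ in $M(A)$, and $A_c=\bigoplus_nU^nF_c$. We have $F=C_0(Y)$ for a totally disconnected space $Y$, and
\[
U^{-n}fU^n=f\circ\theta^n\qquad(f\in F,\ n\in\Z^k)
\]
for an action $\theta$ on $Y$. The supports $Y_v$ of the $p_v$ partition $Y$ into compact open sets, with $\theta^nY_v\subset Y_{\theta^nv}$ for $n\in\N^k$. There is an invariant Radon measure $\rho$ of full support with $\rho(Y_v)=g(v)$.
\end{lemma}

\begin{proof}
The initial projections of the $S_\lambda$, $\lambda\in\Lambda^n$, are orthogonal and sum strictly to $1$, by the single exit condition. The same is true of their final projections, by the Cuntz--Krieger relation. So $U^n$ converges strictly to a unitary, and $U^mU^n=U^{m+n}$ by unique factorisation.

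Put $p_{v,m}=U^mp_vU^{-m}$ for $m\in\Z^k$. Since $S_\lambda=U^{d(\lambda)}p_{s(\lambda)}$, we have $S_\lambda S_\mu^*=U^{d(\lambda)-d(\mu)}p_{v,d(\mu)}$ when $s(\lambda)=s(\mu)=v$. The Cuntz--Krieger relation becomes
\begin{equation}\label{refine}
p_{v,m}=\sum_{\theta^nw=v}p_{w,m+n}\qquad(m\in\Z^k,\ n\in\N^k).
\end{equation}
Thus the partitions of unity $\{p_{v,m}\}_v$ become finer as $m$ increases, and together they span $F_c$. Hence $F_c$ is commutative and normalised by $U$, and $A_c=\bigoplus_nU^nF_c$. This gives $Y$ and $\theta$. The supports of the $p_{v,m}$ form a basis of compact open sets, and the case $m=-n$ of \eqref{refine} gives the inclusion.

By \eqref{gt}, the assignment $p_{v,m}\mapsto g(v)$ respects \eqref{refine}. It defines a faithful invariant positive functional on $F_c$, and so a measure $\rho$.
\end{proof}

A point of $Y$ is a consistent choice of one member from each partition. So $Y$ is the infinite path space $\Lambda^\infty$, and $\theta^{-n}$ is the shift.

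For any invariant Radon measure $\nu$ on $Y$, the functional
\begin{equation}\label{trace}
a\mapsto\int_Y\Phi(a)\,d\nu
\end{equation}
is a trace on $A_c$, as one checks on pairs $U^nf$, $U^{-n}f'$. It is bounded on each corner $\phi A\phi$. For $\nu=\rho$ it is the faithful trace $\tau$ associated with $g$.

\begin{lemma}\label{finite}
Let $W\subset\Lambda^0$ be finite and nonempty, with $\theta^nW=W$ for all $n\in\N^k$. Then $W=\Lambda^0$, and each $Y_v$ is a single point.
\end{lemma}

\begin{proof}
The preimage of $W$ under $\theta^n$ contains $W$, and by \eqref{gt} it has the same total $g$-mass. It therefore equals $W$. So no path joins $W$ to its complement, and $W=\Lambda^0$. Each $\theta^n$ is now a bijection of $\Lambda^0$, so the refinements \eqref{refine} are trivial.
\end{proof}

\subsection{The Gauge Spectral Triple}

We recall the definition from \cite{PR,PRS1}. Let $N=2^{[k/2]}$, and let $\gamma_1,\dots,\gamma_k$ be anticommuting self-adjoint unitaries generating $M_N(\C)$, with $\gamma_1=1$ if $k=1$. Put $\gamma(n)=\sum_jn_j\gamma_j$ and $\Gamma=\kappa\gamma_1\cdots\gamma_k$. The phase $\kappa$ is chosen so that $\Gamma$ is self-adjoint, and $\Gamma=1$ for odd $k$.

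Give $A_c^N=\C^N\otimes A_c$ the inner product $(x|y)_R=\sum_j\Phi((x^j)^*y^j)$, and let $\HH$ be its completion for $\tau((x|y)_R)$. As $\tau$ is a trace, $A$ acts boundedly on $\HH$ by both left and right multiplication. We write these actions as $a$ and $a^{op}$. With $\Phi_n$ the projection onto the vectors of degree $n$, set
\[
\D=\sum_{n\in\Z^k}\gamma(n)\Phi_n,\qquad\text{so that}\qquad
|\D|=\sum_{n\in\Z^k}|n|\Phi_n .
\]
Let $\delta=[|\D|,\cdot\,]$. The algebra $\A$ is the completion of $A_c$ in the \emph{$\delta$-topology}, given by the seminorms $\|\delta^\ell(a)\|$ and $\|\delta^\ell([\D,a])\|$, $\ell\geq0$.

The von Neumann algebra $\cn$ is generated by the operators $\Theta_{x,y}:z\mapsto x(y|z)_R$ for $x,y\in A_c^N$. It carries the normal trace with $\tilde\tau(\Theta_{x,y})=\tau((y|x)_R)$.

\begin{lemma}\label{model}
The map $\xi\otimes U^nf\mapsto\xi\otimes\varepsilon_n\otimes f$ identifies $\HH$ with $\C^N\otimes\ell^2(\Z^k)\otimes L^2(Y,\rho)$, and then
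\[
\cn=\B(\C^N\otimes\ell^2(\Z^k))\,\bar\otimes\,L^\infty(Y,\rho),\qquad
\tilde\tau=\operatorname{Trace}\otimes\int_Y\cdot\,d\rho .
\]
Here $U^m$ shifts $\ell^2(\Z^k)$, a function $f\in F$ acts on $\Phi_n\HH$ as $f\circ\theta^n$, and $f^{op}=1\otimes1\otimes f$. In particular $A\subset\cn$, and $\D$ is affiliated to $\cn$.
\end{lemma}

\begin{proof}
The identification and the actions follow from Lemma~\ref{cross}. For $x=\xi\otimes U^mf$ and $y=\eta\otimes U^nf'$ we have
\begin{equation}\label{theta}
\Theta_{x,y}=|\xi\otimes\varepsilon_m\rangle\langle\eta\otimes\varepsilon_n|\otimes f\overline{f'} .
\end{equation}
These operators span a weakly dense $*$-subalgebra of the tensor product, on which the two traces agree. This subalgebra contains orthogonal projections of finite trace with sum $1$, so the two normal traces are equal.
\end{proof}

Write $\mu_t$ for the generalised singular values relative to $\tilde\tau$. A Dixmier trace $\dix$ is a bounded trace on the normed ideal $\LL^{(1,\infty)}$ of $\cn$. If $T\geq0$ and $t\mu_t(T)\to L<\infty$ as $t\to\infty$, then $T\in\LL^{(1,\infty)}$ and $\dix(T)=L$. If $\mu_t(T)=O(t^{-1/k})$, then $T\in\LL^{(k,\infty)}$. These are the only properties we use; see \cite{CPS}. We abbreviate $V=(1+\D^2)^{-k/2}$.

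\section{The Conditions for Semifinite Manifolds}

We take the nine conditions in the order of \cite{PRS2}, and state each in dimension $k$ before verifying it.

\subsection{The Analytic Conditions}

\begin{cond}[Dimension]
For $a\in A_c$ we have $a(1+\D^2)^{-1/2}\in\LL^{(k,\infty)}$. If $a$ is positive and nonzero, then $\dix(aV)>0$ for every Dixmier trace.
\end{cond}

\begin{prop}\label{dim}
Let $c_k$ be the volume of the unit ball in $\R^k$. For every $T\in M_N(\C)\otimes A$ and every cut-off $\phi$, we have $T\phi V\in\LL^{(1,\infty)}$ and
\begin{equation}\label{integral}
\dix(T\phi V)=c_k\,(\tr\otimes\tau)(\phi T\phi).
\end{equation}
Moreover Condition 1 holds.
\end{prop}

\begin{proof}
A nonzero projection $p\in F_c$ commutes with each $\Phi_n$, and
\[
\tilde\tau(p\Phi_n)=N\int_Yp\circ\theta^n\,d\rho=N\tau(p)
\]
is independent of $n$. So $\mu_t(pV)$ lists the numbers $(1+|n|^2)^{-k/2}$ in decreasing order, each on an interval of length $N\tau(p)$. The number of $n$ with $(1+|n|^2)^{k/2}\leq R$ is asymptotic to $c_kR$. Hence $t\mu_t(pV)\to c_kN\tau(p)$. This gives both ideal memberships, and it gives $\dix(aV)=c_kN\tau(a)$ for $a\in F_c$.

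The same formula holds for $a\in A_c$ of degree $m\neq0$, because both sides vanish. Indeed, for $z\in\T^k$, conjugation by the unitary $\sum_nz^n\Phi_n\in\cn$ multiplies $aV$ by $z^m$. Next, $M\mapsto\dix(MaV)$ is a trace on $M_N(\C)$, and so is a multiple of $\tr$. This proves \eqref{integral} for $T\in M_N(\C)\otimes A_c$, and both sides are norm continuous in $T$. Positivity follows because $\tau$ is faithful.
\end{proof}

\begin{cond}[Regularity]
The spaces $\A$ and $[\D,\A]$ lie in the domain of every $\delta^\ell$, and $\A$ is a Fr\'echet pre-$C^*$-algebra in the $\delta$-topology.
\end{cond}

\begin{prop}\label{reg}
The algebra $\A$ consists of those $a\in A$ for which $\|a_m\|$ decreases rapidly in $m$, with the topology of rapid decrease. For such $a$ we have $[\D,a]=\sum_m\gamma(m)a_m$. Condition 2 holds.
\end{prop}

\begin{proof}
If $a$ has degree $m$, then $a\Phi_n=\Phi_{n+m}a$. Hence
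\[
[\D,a]=\gamma(m)a,\qquad
\delta^\ell(a)=a\sum_n(|n+m|-|n|)^\ell\Phi_n ,
\]
and so $\|\delta^\ell(a)\|\leq|m|^\ell\|a\|$ and $\|\delta^\ell([\D,a])\|\leq|m|^{\ell+1}\|a\|$. Conversely, any $a\in A_c$ satisfies $\Phi_m\delta^\ell(a)\Phi_0=|m|^\ell a_m\Phi_0$. Since $\rho$ has full support, $\|a_m\Phi_0\|=\|a_m\|$, and so $|m|^\ell\|a_m\|\leq\|\delta^\ell(a)\|$.

The two topologies therefore agree on $A_c$. The completion is the algebra of smooth vectors for the gauge action. It is stable under holomorphic functional calculus, because the pointwise inverse of a smooth function is smooth.
\end{proof}

By Proposition~\ref{dim} and norm density, $a(1+\D^2)^{-1/2}$ is $\tilde\tau$-compact for all $a\in A$. The cut-offs commute with $\D$, and are local units for $A_c$ and $[\D,A_c]$. So $(\A,\HH,\D)$ is a local semifinite spectral triple.

\subsection{The Orientation and Closedness Conditions}

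\begin{cond}[Orientability]
The triple is even, with grading $\Gamma$, exactly when $k$ is even. There is a possibly infinite Hochschild cycle $\sum(a^0\otimes b^{op})\otimes a^1\otimes\cdots\otimes a^k$, with entries in $\A$, such that $\sum a^0b^{op}[\D,a^1]\cdots[\D,a^k]$ converges strongly to $\Gamma$.
\end{cond}

\begin{prop}\label{orient}
Condition 3 holds.
\end{prop}

\begin{proof}
For $n_1,\dots,n_q\in\N^k$ put
\[
[n_1|\cdots|n_q]=\sum S_{\lambda_1\cdots\lambda_q}^*\otimes S_{\lambda_1}\otimes\cdots\otimes S_{\lambda_q},
\]
summed over composable paths with $d(\lambda_i)=n_i$, and put $[\ ]=\sum_vp_v$. Each vertex occurs in only finitely many terms, and the Hochschild boundary $b$ is taken termwise. It is the boundary of the bar complex:
\[
b[n_1|\cdots|n_q]=[n_2|\cdots|n_q]
+\sum_{i=1}^{q-1}(-1)^i[\cdots|n_i+n_{i+1}|\cdots]
+(-1)^q[n_1|\cdots|n_{q-1}].
\]
Indeed, the first face deletes $\lambda_1$, which the single exit condition determines uniquely. The middle faces are unique factorisation. The last face produces a factor $S_{\lambda_q}S_{\lambda_q}^*$, which sums to a vertex projection.

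Now let
\[
c=\frac{\kappa}{k!}\sum_{\sigma\in\Sigma_k}\sgn(\sigma)\,[e_{\sigma(1)}|\cdots|e_{\sigma(k)}].
\]
In $bc$ the middle terms cancel under adjacent transpositions. The first terms cancel the last, since a $k$-cycle has sign $(-1)^{k-1}$. So $bc=0$. Also
\[
\sgn(\sigma)S_{\lambda_1\cdots\lambda_k}^*[\D,S_{\lambda_1}]\cdots[\D,S_{\lambda_k}]
=\gamma_1\cdots\gamma_k\,p_{s(\lambda_k)}
\qquad\text{if }d(\lambda_i)=e_{\sigma(i)}.
\]
For each $\sigma$, every vertex occurs once as $s(\lambda_k)$. So $c$ is represented by the strongly convergent sum $\Gamma\sum_vp_v=\Gamma$. For the remaining entry we insert $1=\sum_wp_w^{op}$, on which $b$ does not act.

For even $k$ the operator $\Gamma$ is a grading. For odd $k$ a grading would anticommute with the image of $c$, which is $1$, so there is none.
\end{proof}

\begin{cond}[Closedness]
For all $a^1,\dots,a^k\in\A$, all cut-offs $\phi$ and all Dixmier traces,
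\[
\dix\big(\Gamma[\D,a^1]\cdots[\D,a^k]\,\phi V\big)=0 .
\]
\end{cond}

There is no $\phi$ in \cite{PRS2}. It may be omitted if $A$ is unital or $a^k\in A_c$, by taking it to be a local unit. In general the expression without $\phi$ is undefined. For the bi-infinite line with $g=1$ we have $Y=\Z$. If $f(y)=(1+|y|)^{-1/2}$, then $Uf\in\A$, but $[\D,Uf]V\Phi_0=Uf\Phi_0$ has singular values $f(y)$ and is not in $\LL^{(1,\infty)}$. We assert the identity without $\phi$ only in the two cases just named.

\begin{prop}\label{closed}
Condition 4 holds.
\end{prop}

\begin{proof}
By linearity and continuity we may take $a^i\in A_c$ of degree $n_i$. By \eqref{integral}, the expression equals
\[
c_k\,\tr\big(\Gamma\gamma(n_1)\cdots\gamma(n_k)\big)\,\tau(\phi a^1\cdots a^k\phi).
\]
The last factor vanishes unless $\sum_in_i=0$. In that case some unit vector $u\in\R^k$ is orthogonal to all the $n_i$. Conjugation by $\gamma(u)$ multiplies each $\gamma(n_i)$ by $-1$ and $\Gamma$ by $(-1)^{k-1}$. It changes the sign of the product, so the matrix trace vanishes.
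\end{proof}

\subsection{The Bimodule Conditions}

We state finiteness together with the four points by which \cite{PRS2} specifies its meaning.

\begin{cond}[Finiteness]
The space $\HH_\infty=\bigcap_\ell\operatorname{dom}\D^\ell$ is a continuous right $\A$-module, on which the inner product $\sum_j(x^j)^*y^j$ takes values in $\A$. It embeds continuously and densely in the resulting $C^*$-$A$-module, and that module has the form $qA^m$ for a projection $q$ in a matrix algebra over a unitisation of $A$.
\end{cond}

\begin{prop}\label{fin}
Condition 5 holds if and only if $\inf g>0$. In that case $Y$ is discrete and the $C^*$-module is $A^N$.
\end{prop}

\begin{proof}
For a unit vector $\xi$, the vector $\xi\otimes p_v\in\ker\D$ has $C^*$-module norm $1$ and Hilbert norm $g(v)^{1/2}$. So continuity of the embedding forces $\inf g>0$.

Suppose that $\epsilon=\inf g>0$. Every nonempty open subset of $Y$ contains the support of some $p_{v,m}$, and so has measure at least $\epsilon$. Hence each $Y_v$ is finite, $Y$ is discrete, and every point has mass at least $\epsilon$. Therefore
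\[
L^2(Y,\rho)\subset C_0(Y),\qquad\|f\|_\infty\leq\epsilon^{-1/2}\|f\|_2 .
\]
So each coordinate of $\Phi_nx$ is an element of $A$ of norm at most $\epsilon^{-1/2}\|\Phi_nx\|$. A vector $x$ lies in $\HH_\infty$ exactly when $\|\Phi_nx\|$ decreases rapidly. Proposition~\ref{reg} now gives
\[
A_c^N\subset\HH_\infty\subset\A^N\subset A^N,
\]
the last two inclusions being continuous. Thus the inner product is $\A$-valued and the completion is $A^N$. Finally, $\|\Phi_n(xa)\|\leq\sum_m\|\Phi_{n-m}x\|\,\|a_m\|$, and convolution is continuous on rapidly decreasing sequences. So $\HH_\infty$ is a continuous $\A$-module.
\end{proof}

\begin{cond}[First Order]
The representation of $\A$ in $\cn$ and the representation of $\A^{op}$ on $\HH$ satisfy $[a,b^{op}]=[[\D,a],b^{op}]=0$.
\end{cond}

This holds because $a$ and $[\D,a]$ are left multiplications by elements of $M_N(A)$.

\begin{cond}[Spin$^c$]
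The $C^*$-module of Condition 5 is a Morita equivalence bimodule between $A$ and the $C^*$-algebra generated by $\A$ and $[\D,\A]$.
\end{cond}

This holds whenever Condition 5 does. The algebra in question lies in $M_N(A)$, and it contains $A$ and every $[\D,\phi U^{e_j}](\phi U^{e_j})^*=\gamma_j\phi$. It is therefore $M_N(A)$, and $A^N$ is the standard equivalence bimodule.

In the next condition the usual table of signs is written as formulas in $h=[k/2]$.

\begin{cond}[Reality]
There is an antiunitary $J$ on $\HH$ with $Ja^*J^{-1}=a^{op}$ and $J^2=(-1)^{h(h+1)/2}$. It anticommutes with $\D$ if $k\equiv1\bmod4$, and commutes with $\D$ otherwise. For even $k$ we have $J\Gamma J^{-1}=(-1)^h\Gamma$.
\end{cond}

\begin{prop}\label{real}
Condition 8 holds.
\end{prop}

\begin{proof}
We use the usual charge conjugation; compare \cite[Chapter 9]{GVF}. Realise the $\gamma_j$ by tensor products of Pauli matrices, real for odd $j$ and imaginary for even $j$. Let $C_0$ be complex conjugation on $\C^N$ followed by $\gamma_2\gamma_4\cdots\gamma_{2h}$. Anticommutation gives
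\[
C_0\gamma_jC_0^{-1}=(-1)^h\gamma_j,\qquad C_0^2=(-1)^{h(h+1)/2}.
\]
For even $k$ we have $\kappa=\pm i^h$, and so $C_0\Gamma C_0^{-1}=(-1)^h\Gamma$. Put $C=\Gamma C_0$ if $4$ divides $k$, and $C=C_0$ otherwise. Then $C$ has the required square and the required sign with $\Gamma$. It commutes with the $\gamma_j$ if $k\equiv1\bmod4$, and anticommutes with them otherwise.

Define $J(\xi\otimes a)=C\xi\otimes a^*$. This is antiunitary because $\tau$ is a trace, and $Ja^*J^{-1}=a^{op}$. Since $J\Phi_nJ^{-1}=\Phi_{-n}$, the sign of $J$ with $\D$ is opposite to that of $C$ with the $\gamma_j$.
\end{proof}

\begin{cond}[Irreducibility, as printed]
Every operator in $\cn$ commuting with $\D$ and $\A$ is a scalar.
\end{cond}

If there are at least two vertices, this is false. By Lemma~\ref{model}, $p_v^{op}$ is then a nontrivial central projection of $\cn$. A loop with two vertices is already a counterexample. What holds is the following, whose last clause is the statement argued for in \cite{PRS2}.

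\begin{condp}[Irreducibility]
The operators in $\cn$ commuting with $\D$ and $\A$ are exactly the central elements of $\cn$, and those which lie in $A+\C1$ are scalars.
\end{condp}

\begin{prop}\label{irred}
Condition $9'$ holds. Condition 9 holds if and only if $\Lambda$ has one vertex.
\end{prop}

\begin{proof}
The von Neumann algebra generated by $A$ and the spectral projections of $\D$ contains $F$, the $U^n$, the kernel projection $\Phi_0$, and $U^{-e_j}\D U^{e_j}\Phi_0=\gamma_j\Phi_0$. It therefore contains every operator \eqref{theta}, and equals $\cn$. So the commutant in question is the centre $L^\infty(Y,\rho)$. For one vertex, $Y$ is a point by Lemma~\ref{finite}. This settles Condition 9.

Let $0\neq a\in A$ commute with $\D$ and $\A$. For $n\neq0$ we have $a_n\Phi_0=\Phi_na\Phi_0=0$, so $a\in C_0(Y)$. As $a$ commutes with $U$, it is an invariant function. Let $K$ be the level set of one of its nonzero values. Then $K$ is compact and invariant, so Lemma~\ref{finite} applies to $W=\{v:Y_v\cap K\neq\emptyset\}$. Hence $K=Y$, and $a$ is constant.
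\end{proof}

We collect what has been proved.

\begin{thm}\label{general}
Let $\Lambda$ be a connected, row-finite, single exit $k$-graph with no sources, and let $g$ be a faithful graph trace. The gauge spectral triple satisfies Conditions 1--4, 6, 8 and $9'$ in dimension $k$. It satisfies Conditions 5 and 7 if and only if $\inf g>0$.
\end{thm}

\section{Graph and $k$-Graph Manifolds}

It remains to see what $K$-theory says about $\inf g$.

\begin{prop}\label{K}
Suppose that $K_0(A)$ is finitely generated. The following are equivalent, and they all hold if $k=1$:
\begin{enumerate}
\item[(i)] $\inf g>0$;
\item[(ii)] $Y$ is discrete;
\item[(iii)] each orbit in $Y$ meets each $Y_v$ in a finite set.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{fin} shows that (i) implies (ii), and (ii) implies (iii) since $Y_v$ is compact.

Assume (iii). Counting measure on an orbit $O$ is an invariant Radon measure, so \eqref{trace} gives compatible bounded traces on the corners $\phi A\phi$. As $A$ is the inductive limit of these corners, we obtain a homomorphism $K_0(A)\to\R$. It sends a projection in $F_c$ to the number of points of $O$ in its support.

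These homomorphisms are linearly independent. Indeed, given finitely many orbits and a point on one of them, (iii) provides a compact open neighbourhood containing no other point of their union. As $K_0(A)$ is finitely generated, there are only finitely many orbits. So each $Y_v$ is finite, and points are open. Their masses are positive and constant on orbits, hence bounded below. This proves (i).

Finally let $k=1$. If $y$ and $\theta^ny$ lie in $Y_v$ with $n>0$, then $\theta^nv=v$. Lemma~\ref{finite}, applied to $\{v,\theta v,\dots,\theta^{n-1}v\}$, shows that $Y_v$ is a point. So an orbit meets $Y_v$ at most once.
\end{proof}

Theorem~\ref{general} and Proposition~\ref{K} give the two main results.

\begin{thm}\label{graph}
Let $E$ be a connected, locally finite directed graph with no sinks and exactly one edge entering each vertex. Suppose that $E$ has a faithful graph trace and that $C^*(E)$ has finitely generated $K$-theory. Then the gauge spectral triple satisfies Conditions 1--8 and $9'$ in dimension $1$. Unless $E$ is a single loop, the triple is nonunital and is semifinite with $\cn\neq\B(\HH)$.
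\end{thm}

\begin{proof}
Only the last sentence remains. If $E^0$ is finite, the surjection $\theta$ is a permutation, and the connected graph $E$ is a single loop. Otherwise $A$ is nonunital and $\cn$ has nontrivial centre.
\end{proof}

\begin{thm}\label{kgraph}
Let $\Lambda$ be a connected, locally finite, single exit $k$-graph with no sources. Suppose that $\Lambda$ has a faithful graph trace and that $C^*(\Lambda)$ has finitely generated $K$-theory. Then the gauge spectral triple satisfies Conditions 1--4, 6, 8 and $9'$ in dimension $k$. It satisfies Conditions 5 and 7 if and only if $\Lambda^\infty$ is discrete.
\end{thm}

Discreteness means that every infinite path is eventually an end in the sense of \cite{PRS1}. This is assumed tacitly in the finiteness argument of \cite[Section 4]{PRS2}. We close by showing that it is not automatic. Related graphs of words appear in \cite{M}.

\begin{exam}\label{sturm}
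Let $(Z,\beta)$ be a Sturmian subshift of $\{0,1\}^\Z$. It is a Cantor minimal system with an invariant probability measure $\nu$ of full support. The $K$-groups of $C(Z)\rtimes\Z$ are $K_0=\Z^2$ and $K_1=\Z$, by \cite{PSS}.

Take as vertices the nonempty words occurring in $Z$ and the integers $j\leq0$, with the integer $0$ serving as the empty word. Let $\theta^{e_1}$ delete the first letter, let $\theta^{e_2}$ delete the last, and let both send $j$ to $j-1$. These maps are commuting finite-to-one surjections. So $\Lambda=\Lambda^0\times\N^2$, with $s(v,n)=v$ and $r(v,n)=\theta^nv$, is a connected, locally finite, single exit $2$-graph with no sources. Let $g$ of a word be the $\nu$-measure of its cylinder set, and let $g(j)=1$. This is a faithful graph trace.

The infinite path space is $\Z\times Z$. The path $(l,z)$ has at position $n$ the word $z_{-n_1}\cdots z_{l+n_2-1}$, or the integer $l+n_1+n_2$ if this is not positive. The two shifts send $(l,z)$ to $(l+1,\beta^{-1}z)$ and $(l+1,z)$. Lemma~\ref{cross} gives a surjection $C_0(Y)\rtimes\Z^2\to A$, which is injective because it intertwines the faithful expectations onto $C_0(Y)$. Using the basis $e_2$, $e_2-e_1$ of $\Z^2$, we obtain
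\[
A\cong\mathcal K(\ell^2(\Z))\otimes\big(C(Z)\rtimes\Z\big).
\]
So the $K$-theory is finitely generated, and all the hypotheses of \cite[Theorem 4.4]{PRS2} hold. But $Y$ is not discrete, and Condition 5 fails.
\end{exam}

\end{document}
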